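\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Compact Real Forms of Mechanical Systems on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arathoon and Fontaine showed that an analytic mechanical system on a Grassmannian shares its complexification with a real Hamiltonian system on some non-empty open subset of a compact symplectic manifold. We prove that the Grassmannian can be replaced by any closed analytic manifold, and the open subset by the complement of two points. For flag manifolds, which include the coadjoint orbits of compact groups, the complex phase space can be taken to be a complex adjoint orbit. The number two is optimal: on every closed manifold of dimension at least two, a generic geodesic flow has no such real form with fewer singular points. On the circle no singular point is needed.
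\end{abstract}

\section{Background and outline}

One holomorphic Hamiltonian system can have real forms whose phase spaces look very different. Gerdjikov, Kyuldjiev, Marmo and Vilasi \cite{GKMV} studied this for systems on $\C^{2n}$. Arathoon and Fontaine \cite{AF} carried the notion over to holomorphic symplectic manifolds and proved a unitary trick. They showed that an analytic mechanical system on a real, complex or quaternionic Grassmannian has a second real form, living on a non-empty open subset of a compact symplectic manifold. Their argument uses a hyperk\"ahler metric, and it leaves two questions. The first is which configuration spaces are allowed: they suggest that all coadjoint orbits of compact groups should be \cite[Section~6]{AF}. The second is how large the open subset can be, since their construction gives no control over it \cite[Remark~5.9]{AF}.

The closest other work we know is that of Mart\'inez Torres \cite{MT2}. For a real flag manifold $Q$, he identifies a bounded domain of $T^*Q$ with a dense open subset of a compact adjoint orbit, and relates the two by a Wick rotation inside the complex orbit. Transporting a Hamiltonian through his map defines it away from a complex subvariety of the compact orbit.

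We answer both questions, and the answer to the second is sharp. The sections are summarised below.

\subsection{Introduction}
We isolate the structure which appears in \cite[Theorem~5.8]{AF}. It consists of two commuting real structures whose fixed-point sets are a cotangent bundle and a compact manifold, meeting along the zero section. We also show how to glue such structures.

\subsection{Approximation}
Kutzschebauch and Loose \cite{KL} proved that a symplectic manifold has a unique analytic structure up to isomorphism. We adapt their combination of analytic approximation and Moser's argument to the union of two real forms. Together with the Nash--Tognoli theorem, this provides a complex phase space for every closed configuration space.

\subsection{Walls}
This section contains the main construction. Rather than continue the Hamiltonian analytically, we extend it smoothly and then look for an analytic structure in which it is analytic. Such a structure is rigid along the flow but flexible across it, and we show that one exists once the flow has been cut by finitely many small hypersurfaces, called walls. We then show that the complement of a wall is symplectomorphic to the complement of a point. The choice of walls follows the cross-sections of Bowen and Walters \cite{BW}. Their collapse combines Brown's shrinking argument \cite{Brown} with a flexibility of symplectic discs of the kind used by Buhovsky and Opshtein \cite{BO}.

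\subsection{Dynamical systems}
These ingredients give the following result, whose precise form is Theorem~\ref{main} together with Proposition~\ref{exist} and Corollary~\ref{sharp}.

\begin{Theorem*}
Every closed connected analytic manifold $Q$ has a compact symplectic manifold $K$ with the following property. For each analytic mechanical system on $Q$ there is an analytic Hamiltonian system on the complement of two points in $K$, such that the two systems are real forms of one holomorphic Hamiltonian system and meet along the zero section. If $\dim Q\ge2$, then for a generic geodesic flow no choice of $K$ allows fewer than two points.
\end{Theorem*}

The lower bound comes from following families of periodic orbits until they end at an equilibrium, in the spirit of Alexander and Yorke \cite{AY}. It applies to every analytic metric on a closed surface of negative Euler characteristic.

\section{Introduction}

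\subsection{Pairs of real forms}
Throughout, analytic means real analytic and $Q$ is a closed connected analytic manifold of dimension $n\ge1$. An analytic mechanical system on $Q$ is a Hamiltonian
\[
H(q,p)=\tfrac12|p|^2+V(q)
\]
on $T^*Q$, where the metric and the potential $V$ are analytic. We write $\nu(q,p)=(q,-p)$, and define Hamiltonian vector fields by $\iota_{X_h}\omega=\dd h$.

\begin{Definition}
A \emph{pair} is a holomorphic symplectic manifold $(M,\Omega)$ with commuting antiholomorphic involutions $R$ and $S$ such that
\[
R^*\Omega=-\overline\Omega,\qquad S^*\Omega=\overline\Omega,
\]
and such that the \emph{core} $\fix R\cap\fix S$ is compact and non-empty. We put $\sigma=RS$, $\Gamma=\{1,R,S,\sigma\}$ and $\Sigma=\fix R\cup\fix S$.
\end{Definition}

In the language of \cite{AF}, $(\fix R,\operatorname{Im}\Omega)$ is an imaginary-symplectic form and $(\fix S,\operatorname{Re}\Omega)$ is a real-symplectic form. On each of them $\sigma$ is an antisymplectic involution whose fixed-point set is the core.

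Conversely, let $(P,\omega)$ be an analytic symplectic manifold with an analytic antisymplectic involution $c$ whose fixed-point set is compact and non-empty. A sufficiently small complexification of $P$ is a pair with $\fix S=P$, in which $\Omega$ extends $\omega$ and $\sigma$ extends $c$. Complexifications are unique as germs \cite{WB}. Hence the germ of a pair along its core is determined by the germ of either real form with its involution.

\begin{Definition}\label{compactform}
A \emph{compact pair over $Q$} is a connected pair for which $K=\fix S$ is compact and connected, and which admits a \emph{framing}. By this we mean an analytic symplectomorphism $\Phi\colon\fix R\to T^*Q$ with $\Phi\circ\sigma=\nu\circ\Phi$.

Let $Z\subset K$ be closed and disjoint from the core. We call $(M,\Phi)$ a \emph{compact real form of $H$ away from $Z$} if $H\circ\Phi$ extends to a holomorphic function $H^\C$ on a neighbourhood of $\fix R\cup(K\setminus Z)$ which is real on $K\setminus Z$.
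\end{Definition}

In this situation $(T^*Q,H)$ and $(K\setminus Z,H^\C|_{K\setminus Z})$ are real forms of the same holomorphic system. The proof of \cite[Theorem~5.8]{AF} constructs compact pairs over the Grassmannians, with $Z$ the complement of an unspecified neighbourhood of the core.

\begin{Example}[the local model]\label{model}
Let $Q^\C$ be a complexification of $Q$. The manifold $T^*_{1,0}Q^\C$ is a pair, with
\[
\Omega=\ii\Omega_{\rm can},\qquad R(q,p)=(\overline q,\overline p),\qquad S(q,p)=(\overline q,-\overline p).
\]
Here $\fix R=T^*Q$, and $(q,p)\mapsto(q,-\ii p)$ is a symplectomorphism from $T^*Q$ onto $\fix S$. A framing identifies any compact pair with this model near the core. So near the core $K$ is identified with $T^*Q$, the function $H\circ\Phi$ extends holomorphically, and the extension restricts on $K$ to
\begin{equation}\label{h0}
h_0(q,p)=V(q)-\tfrac12|p|^2.
\end{equation}
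This function is $\sigma$-invariant and all its critical points lie in the core.
\end{Example}

\subsection{Gluing}

\begin{Lemma}\label{glue}
Let $M_1$ and $M_2$ be pairs, and let $\Psi$ be a $\Gamma$-equivariant holomorphic symplectomorphism between neighbourhoods of their cores. Then suitable neighbourhoods of $\fix S\subset M_1$ and $\fix R\subset M_2$ can be glued by $\Psi$ near the cores to give a pair whose $\fix S$ is that of $M_1$ and whose $\fix R$ is that of $M_2$.
\end{Lemma}
\begin{proof}
Let $B$ be an invariant open neighbourhood of the core of $M_1$ whose closure is a compact subset of the domain of $\Psi$. The two real forms meet $\partial B$ in disjoint compact sets. By comparing the distances to them in an invariant metric, write $\partial B=C_1\cup C_2$ with $C_j$ compact and invariant, $C_1\cap\fix S=\varnothing$ and $C_2\cap\fix R=\varnothing$. The invariant open sets
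\[
M_1'=M_1\setminus\bigl(C_1\cup(\fix R\setminus B)\bigr),\qquad
M_2'=M_2\setminus\bigl(\Psi(C_2)\cup(\fix S\setminus\Psi(B))\bigr)
\]
contain $\fix S\cup B$ and $\fix R\cup\Psi(B)$, respectively. Glue them along $\Psi|_B$. No $x\in\partial B$ has both $x\in M_1'$ and $\Psi(x)\in M_2'$. Thus the graph of $\Psi|_B$ is closed in $M_1'\times M_2'$, and the result is Hausdorff. The sets $\fix R\cap M_1'$ and $\fix S\cap M_2'$ lie in the glued region, so the real forms are as stated.
\end{proof}

\section{Approximation}

\subsection{Functions on the union of two real forms}
Let $M$ be a pair. A function, complex-valued form or map on $\Sigma$ is \emph{admissible} if it is smooth on each real form and is the restriction of a holomorphic one near the core. We call it \emph{holomorphic} if it is the restriction of a holomorphic one on a neighbourhood of $\Sigma$. This is the same as being admissible and analytic on each real form. The words `small' and `close' refer to the strong (Whitney) $C^k$ topology on each real form, for any prescribed finite $k$.

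\begin{Lemma}\label{stein}
The set $\Sigma$ has a basis of $\Gamma$-invariant Stein neighbourhoods.
\end{Lemma}
\begin{proof}
The involution $R$ descends to an antiholomorphic involution of the complex space $M/\sigma$, with fixed-point set $\Sigma/\sigma$. By the theorem of Cartan, Grauert and Tognoli, the fixed-point set of an antiholomorphic involution of a complex space has a basis of Stein neighbourhoods \cite{Cartan,Grauert}, \cite[Chapter~III]{GMT}. Their preimages under the finite map $M\to M/\sigma$ are Stein. Intersect each preimage with its image under $R$.
\end{proof}

In particular $H^1(\Sigma,\mathcal O_M|_\Sigma)=0$. Take a proper holomorphic embedding of one of these neighbourhoods in affine space. The real span of its components and their transforms under $f\mapsto f\circ\sigma$ and $f\mapsto\overline{f\circ R}$ is finite-dimensional. Diagonalising these two involutions gives a proper embedding in $\C^a\times\C^b$ for which
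\begin{equation}\label{linear}
R(x,v)=(\overline x,\overline v),\qquad \sigma(x,v)=(x,-v).
\end{equation}

\begin{Lemma}\label{approx}
The following hold on $\Sigma$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] Every admissible function can be approximated by holomorphic functions.
\item[\rm(b)] Let $u_j$ be admissible functions on the members of an open cover, with holomorphic differences. There are arbitrarily small admissible functions $u$ such that every $u_j-u$ is holomorphic.
\item[\rm(c)] If $\beta$ is an admissible one-form and $\dd\beta$ is holomorphic, there are arbitrarily small admissible functions $u$ such that $\beta-\dd u$ is holomorphic.
\end{enumerate}
They also hold on any analytic manifold, with `smooth' and `analytic' in place of `admissible' and `holomorphic'.
\end{Lemma}
\begin{proof}
In the coordinates \eqref{linear}, $x$ is real on $\Sigma$ and $v$ is real or purely imaginary. Hence $\varpi(x,v)=(x,vv^{\mathsf T})$ maps $\Sigma$ properly into a real vector space. Its fibres are the $\sigma$-orbits, and it is an immersion away from the core. We claim that every admissible function has the form
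\begin{equation}\label{evenodd}
G_0\circ\varpi+\sum_{j=1}^b v_j\,(G_j\circ\varpi)
\end{equation}
with the $G_j$ smooth. By a partition of unity on the vector space, it is enough to check this near each fibre of $\varpi$. At a point of the core, extend the function to a holomorphic germ on $\C^a\times\C^b$ and split its power series into terms even and odd in $v$. Elsewhere some $v_j$ is non-zero, and both the even part and the odd part divided by $v_j$ descend to the image of $\varpi$, which is locally a submanifold. This proves the claim. Whitney's theorem approximates the $G_j$ by analytic functions, for which \eqref{evenodd} is holomorphic. This gives (a).

For (b), the vanishing of $H^1$ gives holomorphic $w_j$ with $u_j-u_k=w_j-w_k$. The $u_j-w_j$ define a global admissible function. Let $u$ be its difference from a holomorphic approximation.

For (c), write locally $\beta=\beta_j+\dd u_j$ with $\beta_j$ holomorphic. Near the core take $u_j=0$, and on sets disjoint from the core use the Poincar\'e lemma. The differences $u_j-u_k$ are holomorphic, so (b) applies.

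On an analytic manifold, (a) and the vanishing of $H^1$ are classical \cite{Cartan,Grauert}, and (b) and (c) follow in the same way.
\end{proof}

\subsection{Symplectomorphisms}

\begin{Proposition}\label{moser}
Let $M$ and $M'$ be pairs. Let $f_0\colon\Sigma\to\Sigma'$ be an admissible $\Gamma$-equivariant map which restricts to symplectomorphisms $\fix R\to\fix R'$ and $\fix S\to\fix S'$. Then $f_0$ can be approximated by holomorphic maps with the same properties.

Likewise, a smooth symplectomorphism between analytic symplectic manifolds which intertwines two analytic antisymplectic involutions can be approximated by analytic ones which do so.
\end{Proposition}
\begin{proof}
Embed a Stein neighbourhood of $\Sigma'$ as in \eqref{linear}. A holomorphic projection of the trivial bundle onto its tangent bundle determines a holomorphic tubular retraction $r$ onto it \cite{DG}. Averaging the projection over $\Gamma$ makes $r$ equivariant.

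Approximate the components of $f_0$ by Lemma~\ref{approx}(a) and average over $\Gamma$. This gives an equivariant holomorphic map $F$ close to $f_0$. The maps $f_s=r\circ((1-s)f_0+sF)$ are admissible and equivariant, so they respect both real forms. The map $f_1$ is holomorphic. It is a diffeomorphism on each real form because diffeomorphisms are open in the strong topology. The admissible form
\[
\beta=\int_0^1 f_s^*\bigl(\iota_{\partial_sf_s}\Omega'\bigr)\,\dd s
\]
is small, and $\dd\beta=f_1^*\Omega'-\Omega$ is holomorphic. By Lemma~\ref{approx}(c) we may assume that $\beta$ is holomorphic. After averaging, which does not change $\dd\beta$, we also have $R^*\beta=-\overline\beta$ and $S^*\beta=\overline\beta$.

The forms $\Omega_s=\Omega+s\,\dd\beta$ are non-degenerate near $\Sigma$ for $0\le s\le1$. Define $Y_s$ by $\iota_{Y_s}\Omega_s=-\beta$. This vector field is holomorphic and $\Gamma$-invariant, hence tangent to both real forms. As it is small, it generates isotopies $g_s$ of both of them. These extend holomorphically near $\Sigma$, and $g_1^*\Omega_1=\Omega$. The required map is $f_1\circ g_1$.

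For the second statement, embed the target analytically and equivariantly in a Euclidean space \cite{Grauert}, let $r$ be the nearest-point retraction, and repeat the argument using the last part of Lemma~\ref{approx}.
\end{proof}

\subsection{Existence of compact pairs}

\begin{Proposition}\label{exist}
There is a compact pair over $Q$ for which $M$ is Stein and $K$ is a complex projective manifold with its Fubini--Study form.
\end{Proposition}
\begin{proof}
By the Nash--Tognoli theorem \cite{Tognoli}, $Q$ is diffeomorphic to a non-singular real algebraic set. Resolve the singularities of its projective closure to get a smooth projective variety $X$ over $\R$. The set $X(\R)\setminus Q$ lies in a proper subvariety, so it is nowhere dense in the manifold $X(\R)$. It is also open, since $Q$ is compact. Hence $X(\R)=Q$. The manifold $K=X(\C)$ is connected, and complex conjugation $c$ is antisymplectic for the Fubini--Study form.

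The equivariant Weinstein theorem identifies $(K,c)$ near $\fix c$ with $(T^*Q,\nu)$ near the zero section. By Proposition~\ref{moser} the identification may be taken to be analytic. It then extends to an isomorphism, near the cores, between a complexification of $K$ and the model of Example~\ref{model}. Apply Lemma~\ref{glue}, and then pass to a connected neighbourhood given by Lemma~\ref{stein}.
\end{proof}

\begin{Example}[flag manifolds and coadjoint orbits]\label{flag}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a real semisimple Lie algebra with Cartan involution $\theta$, and let $0\ne\xi\in\mathfrak p$. Let $M$ be the adjoint orbit of $\xi$ in $\mathfrak g^\C$, with $\Omega=\ii\Omega_{\rm KKS}$. Let $R$ be conjugation with respect to $\mathfrak g$, and put $S=-\theta R$. Conjugating into a closed Weyl chamber shows that $\fix R$ is the real adjoint orbit of $\xi$ and that $\fix S$ is its orbit under the compact real form. The core is the real flag manifold $Q=M\cap\mathfrak p$. These are the real forms studied in \cite{MT2}.

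We check that a framing exists. The Iwasawa ruling makes $\fix R$ a vector bundle over $Q$, symplectomorphic to $T^*Q$ \cite{ABB,MT1}, so its Euler field $Y$ is a Liouville field. Let $|\cdot|$ be the norm on $\mathfrak g$ defined by $\theta$. The fibre through $\xi$ is $\xi+\mathfrak n$ with $\mathfrak n\perp\xi$, so $\rho(x)=|x|^2-|\xi|^2$ is a fibrewise squared norm and $Y\rho=2\rho$. As $\sigma=-\theta$ preserves $\rho$, the field $Y'=\frac12(Y+\sigma_*Y)$ is a $\sigma$-invariant Liouville field with $Y'\rho=2\rho$. Therefore $\fix R$ is the completion of $\{\rho\le\varepsilon\}$ with respect to $Y'$.

For small $\varepsilon$, an equivariant Weinstein chart maps this domain to a fibrewise star-shaped domain in $T^*Q$, whose completion is $T^*Q$. Linear interpolation between the two Liouville forms is a Liouville homotopy. So the completions are symplectomorphic \cite[Proposition~11.8]{CE}, by a Moser argument which respects the involutions. Proposition~\ref{moser} now gives a framing.

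When $\mathfrak g$ is a complex Lie algebra regarded as real, $Q$ is an arbitrary coadjoint orbit of a compact semisimple group and $K\cong Q\times Q$.
\end{Example}

\section{Walls}

\subsection{Adapted analytic structures}
Let $h$ be a smooth function on a symplectic manifold of dimension $2n$, and let $\varphi^t$ be the flow of $X=X_h$.

\begin{Definition}
An \emph{adapted structure} on an open set is an analytic structure, compatible with the smooth one, in which $\omega$ and $h$ are analytic. An adapted structure \emph{along} a closed set is a germ of one on a neighbourhood of that set.
\end{Definition}

Adapted structures form a sheaf. Hence structures along two closed sets which agree along the intersection define a structure along the union \cite[II.3.3]{Godement}. The flow takes adapted structures to adapted structures, and it is analytic in each of them. So two structures along a connected piece of an orbit agree as soon as they agree at one point.

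Near a regular point of $h$ there is a \emph{flow box}. This is a chart $I\times T$, with $I$ an interval and $T\subset\R\times\R^{2n-2}$ open, whose coordinates $(t,E,z)$ satisfy
\[
\omega=\dd t\wedge\dd E+\omega_0(z),\qquad h=E,\qquad X=\partial_t,
\]
where $\omega_0$ is the standard form. A \emph{wall} is a set $\{t_0\}\times D$ in a flow box, where $D\subset T$ is a closed cube with sides parallel to the axes. Its \emph{interior} is $\{t_0\}\times\Int D$.

\begin{Lemma}\label{soft}
Let $L\subset T$ be compact. Every adapted structure $\mathfrak a$ along $\{0\}\times L$ extends to an adapted structure on $\R\times T$.
\end{Lemma}
\begin{proof}
Transporting by the flow, we may assume that $\mathfrak a$ is defined and translation invariant on $\R\times O$, where $O$ is a neighbourhood of $L$. The $\mathfrak a$-analytic first integrals give $O$ an analytic structure, in which $E$ is analytic. By Lemma~\ref{approx}(a) there is an analytic map $z'$ on $O$ close to $z$. Locally there are $\mathfrak a$-analytic functions $t_j$ with $Xt_j=1$. Applying Lemma~\ref{approx}(b) to the first integrals $t-t_j$ gives an $\mathfrak a$-analytic function $t'$ such that $t'-t$ is a small function on $O$.

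Before making these approximations, fix open sets $L\subset O_2\Subset O_1\Subset O$. Fix also cut-off functions $\chi_1$ and $\chi_2$ which equal $1$ on $O_1$ and $O_2$ and have compact support in $O$ and $O_1$, respectively. Then
\[
f(t,E,z)=\bigl(t+\chi_1\,(t'-t),\ E,\ z+\chi_1\,(z'-z)\bigr)
\]
is a diffeomorphism of $\R\times T$. Over $O_1$ it is analytic from $\mathfrak a$ to the standard structure.

Let $\lambda=-E\,\dd t+\lambda_0$, where $\lambda_0$ is a primitive of $\omega_0$. The form $\beta=f^*\lambda-\lambda$ is the pullback of a small compactly supported form on $T$, and $\dd\beta=f^*\omega-\omega$ is $\mathfrak a$-analytic over $O_1$. By Lemma~\ref{approx}(c) there is a small function $u$ on $O_1$ such that $\beta'=\beta-\dd(\chi_2u)$ is $\mathfrak a$-analytic over $O_2$.

Put $\omega_s=\omega+s\,\dd\beta$ and define $Y_s$ by $\iota_{Y_s}\omega_s=-\beta'$. This field is small, translation invariant, supported over a compact subset of $T$, and $\mathfrak a$-analytic over $O_2$. Moreover
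\[
\dd E(Y_s)=\omega_s(X,Y_s)=\beta'(X)=0.
\]
If $g$ is its time-one map, then $f\circ g$ is a diffeomorphism of $\R\times T$ preserving $\omega$ and $E$. Trajectories starting near $\R\times L$ stay over $O_2$, so there $f\circ g$ is analytic from $\mathfrak a$ to the standard structure. The pullback of the standard structure by $f\circ g$ is the required extension.
\end{proof}

\subsection{Cutting the flow}

\begin{Proposition}\label{cut}
Let $(K,\omega)$ be a closed analytic symplectic manifold with an analytic antisymplectic involution $c$. Let $h$ be a smooth $c$-invariant function which is analytic near $\fix c$ and near its critical set. Then there are finitely many pairwise disjoint walls, permuted freely by $c$, such that the complement of their union $W$ has a $c$-invariant adapted structure. This structure agrees with the given one near $\fix c$.
\end{Proposition}
\begin{proof}
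Let $O$ be the open set on which $h$ is analytic. Choose compact invariant sets $C\subset\Int C'$ and $C'\subset O$ such that $\Int C$ contains $\fix c$ and the critical set. Put $F=K\setminus\Int C'$. By compactness there is $\delta>0$ with two properties:
\begin{itemize}\itemsep=0pt
\item $\varphi^t(C')\subset O$ for $|t|\le\delta$;
\item every point of $F$ lies in the slice $t=0$ of a flow box $(-4\delta,4\delta)\times T$ which is disjoint from $C$ and from its own image under $c$.
\end{itemize}
Note that $c$ reverses the flow, and takes flow boxes and walls to flow boxes and walls.

\emph{The walls.} Cover $F$ by finitely many sets $(-\delta/4,\delta/4)\times\Int D$ in such flow boxes, with $D\subset T$ compact, and treat these in turn. The walls chosen earlier are compact and transverse to the flow, so they meet each orbit of the box in finitely many points. For each $y\in D$ we can therefore find a cube about $y$, and an interval of times in $(\delta/4,3\delta/4)$, whose product misses them. Take finitely many of these cubes whose interiors cover $D$, and place them at distinct times in their intervals. Add the resulting walls and their images under $c$ to the collection.

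We obtain disjoint walls $W_1,\dots,W_m$, permuted freely by $c$. Each point of $F$ reaches the interior of a wall at some time in $(0,\delta)$ and, by symmetry, at some time in $(-\delta,0)$.

Choose $0<\varepsilon<\delta$ so that the closed boxes $\varphi^{[-\varepsilon,\varepsilon]}(W_i)$ are pairwise disjoint, and put
\[
K_*=K\setminus\bigcup_i\varphi^{(-\varepsilon,\varepsilon)}(\Int W_i),\qquad T_i=\varphi^\varepsilon(W_i).
\]
The set $K_*$ is compact and invariant, and it contains $C$ and the $T_i$. By a \emph{segment} we mean a maximal connected piece of an orbit in $K_*$. The segment through $x\in F\cap K_*$ is contained in $\varphi^{(-\delta,\delta)}(x)$, and its initial point lies in some $T_i$.

\emph{A structure along $K_*$.} Let $A_0$ be the union of the segments which meet $C'$. It consists of the points joined to $C'$ by a piece of orbit in $K_*$ of duration at most $\delta$. So $A_0$ is closed and $C\subset A_0\subset O$. Along $A_0$ we use the given analytic structure. Define
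\[
L_i=\bigl\{\varphi^t(y)\mid y\in T_i,\ |t|\le\delta,\ \varphi^s(y)\in K_*\text{ for all $s$ between $0$ and $t$}\bigr\},
\]
and $A_i=A_{i-1}\cup L_i\cup c(L_i)$. The set $L_i$ is closed and lies in the flow box of $W_i$, so it is disjoint from $c(L_i)$. A segment through a point of $T_i$ lies either in $A_0$ or in $L_i$. Hence each $A_i$ is a closed invariant union of segments, and $A_m=K_*$.

Suppose we have an invariant adapted structure along $A_{i-1}$. By Lemma~\ref{soft}, its restriction to $A_{i-1}\cap T_i$ extends to the whole flow box of $W_i$. Every point of $A_{i-1}\cap L_i$ is joined to $A_{i-1}\cap T_i$ by a piece of orbit lying both in $A_{i-1}$ and in that box. The extension therefore agrees with the old structure along $A_{i-1}\cap L_i$. Using it along $L_i$, and its image under $c$ along $c(L_i)$, gives an invariant structure along $A_i$. By induction we obtain one along $K_*$.

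\emph{Filling the boxes.} Transport this structure by the flow from the two ends $\varphi^{\pm\varepsilon}(W_i)$ to the sets $\varphi^{[-\varepsilon,0)}(W_i)$ and $\varphi^{(0,\varepsilon]}(W_i)$, which are closed in $K\setminus W$. They meet $K_*$ only in the ends and in the sides $\varphi^{[-\varepsilon,\varepsilon]}(\partial W_i)$. The sides are unions of pieces of orbits in $K_*$, so the structures agree there. Together they define an invariant adapted structure on $K\setminus W$.
\end{proof}

\subsection{Collapsing a wall}

\begin{Lemma}\label{collapse}
Let $A$ be a wall or a compact embedded arc in a symplectic manifold $P$, and let $O$ be a neighbourhood of $A$. There are a point $w\in O$ and a symplectomorphism $P\setminus A\to P\setminus\{w\}$ which is the identity outside $O$.
\end{Lemma}
\begin{proof}
For compact sets $A'\subset A$, write $A\searrow A'$ if, for all open sets $U\supset A$ and $U'\supset A'$, some Hamiltonian isotopy compactly supported in $U$ moves $A$ into $U'$. This relation is transitive. It is also preserved by taking the product with a compact subset of another symplectic manifold, as one sees by cutting off the Hamiltonian in the second factor.

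We use the following form of isotopy extension. Let $f_s$ be a smooth family of embeddings of a cube with $f_s^*\omega$ independent of $s$. Then $f_s$ is induced by a Hamiltonian isotopy supported in any given neighbourhood of the union of the images. Indeed, the covector field $\iota_{\partial_sf_s}\omega$ pulls back to a closed, hence exact, form on the cube. It is therefore the differential, along the image, of a function on the ambient manifold.

Sliding an arc along itself shows that $\text{arc}\searrow\text{point}$. Next consider the maps $[0,1]^2\to\C\times\R^2$ given by
\[
f_s(x,y)=\Bigl(s\sqrt{2(2-y)/N}\;e^{\ii Nx},\ x,\ (1-s^2)y\Bigr),\qquad 0\le s\le1.
\]
They are embeddings, and they pull the standard form back to
\[
s^2\,\dd x\wedge\dd y+(1-s^2)\,\dd x\wedge\dd y=\dd x\wedge\dd y.
\]
Their first component has modulus at most $2/\sqrt N$. Taking $N$ large shows that
\[
\{0\}\times[0,1]^2\ \searrow\ \{0\}\times[0,1]\times\{0\}\ \searrow\ \text{point}
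\]
in $\R^4$. Up to translation and scaling, a wall is the product of an interval in the $(t,E)$-plane and $n-1$ unit squares. First shrink the interval to a point. Then shrink the squares one at a time, using the $(t,E)$-plane as the factor $\C$. Thus $A\searrow\text{point}$ in all cases.

We may now choose inductively open sets $O\Supset O_1\Supset O_2\Supset\cdots$ with intersection $A$, and symplectomorphisms $\psi_k$ compactly supported in $O_k$, such that
\[
\diam\Psi_k(O_{k+1})<1/k,\qquad\text{where }\Psi_k=\psi_1\circ\dots\circ\psi_k.
\]
To do so, first choose $\psi_k$ so that $\diam\Psi_k(A)<1/k$, and then choose $O_{k+1}$. Since $\Psi_{k+1}(O_{k+1})=\Psi_k(O_{k+1})$, each of these sets contains the closure of the next. They therefore intersect in a single point $w$. Outside $O_{k+1}$ we have $\Psi_l=\Psi_k$ for all $l\ge k$. So the $\Psi_k$ converge on $P\setminus A$ to a symplectomorphism onto $P\setminus\{w\}$.
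\end{proof}

\section{Dynamical systems}

\subsection{Compact real forms of mechanical systems}

\begin{Theorem}\label{main}
Let $M$ be any compact pair over $Q$, and let $H$ be an analytic mechanical system on $Q$. There are a framing $\Phi$ and a set $Z\subset K$ of two points such that $(M,\Phi)$ is a compact real form of $H$ away from $Z$. The Hamiltonian on $K\setminus Z$ is bounded, and $\Phi$ may be taken arbitrarily $C^1$-close to any given framing $\Phi_0$.
\end{Theorem}
\begin{proof}
Write $c=\sigma|_K$ and identify the core with $Q$. Near $Q$, the holomorphic extension of $H\circ\Phi_0$ restricts on $K$ to the function $h_0$ of \eqref{h0}. Extend the germ of $h_0$ to a smooth invariant function $h$ on $K$. It has no critical points in a punctured neighbourhood of $Q$, and $c$ acts freely on $K\setminus Q$. After an invariant perturbation away from $Q$, the critical points outside $Q$ are therefore non-degenerate and finite in number. Near each of them, use a cut-off function to replace $h$ by its quadratic Taylor polynomial in an analytic chart, doing so equivariantly. On a small enough ball this change is $C^2$-small and creates no new critical points. Proposition~\ref{cut} now gives a union of walls $W$ and an invariant adapted structure on $K\setminus W$.

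Apply Lemma~\ref{collapse} to one wall from each $c$-orbit, in small disjoint neighbourhoods, and use the conjugate map for the other wall. This gives an equivariant symplectomorphism $K\setminus Z_0\to K\setminus W$, where $Z_0\subset K\setminus Q$ is finite and invariant.

The manifold $(K\setminus Q)/c$ is connected, since it is $K/c$ with either a set of codimension at least two or, when $n=1$, its boundary removed. Choose an embedded arc in it which contains $Z_0/c$. Its preimage in $K$ is a pair of disjoint arcs, which we collapse in the same way to a set $Z=\{w,c(w)\}$. Composing, we obtain an equivariant smooth symplectomorphism
\[
\psi\colon K\setminus Z\longrightarrow P
\]
onto an open subset $P$ of $K\setminus W$, and $\psi$ is the identity near $Q$.

Give $P$ the adapted structure, and complexify it to a pair with $\fix S=P$. Near $Q$ the adapted structure is the original one, so this pair is identified with $M$ near the core. Lemma~\ref{glue} produces a pair $M'$ with $\fix S'=P$ and $\fix R'=\fix R$. The functions $H\circ\Phi_0$ on $\fix R'$ and $h$ on $P$ are analytic, and near the core they are restrictions of the same holomorphic function. They therefore define a holomorphic function $H'$ on $\Sigma'$.

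The identity of $\fix R$ and the map $\psi$ together form a map $f_0\colon\Sigma\setminus Z\to\Sigma'$. It is the identity near the core, so it is admissible. Apply Proposition~\ref{moser} to the pairs $M\setminus Z$ and $M'$, and let $f$ be the resulting holomorphic approximation. Put
\[
\Phi=\Phi_0\circ f|_{\fix R},\qquad H^\C=H'\circ f.
\]
Then $\Phi$ is a framing close to $\Phi_0$. The function $H^\C$ is holomorphic near $\fix R\cup(K\setminus Z)$ and equals $H\circ\Phi$ on $\fix R$. On $K\setminus Z$ it equals $h\circ f$, which is real and bounded.
\end{proof}

By Proposition~\ref{exist} the theorem applies to every $Q$. For the Grassmannians it applies to the very manifolds used in \cite{AF}, after an arbitrarily small change in their identification with the cotangent bundle. Example~\ref{flag} gives the extension proposed there.

\begin{Corollary}
If $Q$ is a real flag manifold, Theorem~\ref{main} holds with $M$ a complex adjoint orbit and $K$ a compact adjoint orbit. If $Q$ is a coadjoint orbit of a compact Lie group, it holds with $K\cong Q\times Q$.
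\end{Corollary}

\subsection{The two points cannot be removed}
A non-constant orbit of period $\tau$ is \emph{non-degenerate} if $1$ is an eigenvalue of algebraic multiplicity exactly two of the monodromy $\dd\varphi^\tau$. By the implicit function theorem, such an orbit of an analytic Hamiltonian lies in an analytic family parametrised by the energy. This family contains every nearby periodic orbit with period near $\tau$.

\begin{Theorem}\label{obstruction}
Suppose $n\ge2$ and that $H=\frac12|p|^2$ has a compact real form away from a set $Z$ with at most one point. Then the metric has only finitely many non-degenerate prime closed geodesics.
\end{Theorem}
\begin{proof}
Put $e=-H^\C|_{K\setminus Z}$. By \eqref{h0} we have $e\circ\sigma=e$ near the core, and hence on the connected set $K\setminus(Z\cup\sigma Z)$. As $Z\cap\sigma Z=\varnothing$, this identity extends $e$ analytically to all of $K$. Let $\varphi^t$ be its flow. Near the core $e=\frac12|p|^2$, and $\varphi^t$ is the geodesic flow.

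Consider a non-degenerate prime closed geodesic of length $\ell$. For small $E>0$ it gives an orbit $\gamma_E$ in $\{e=E\}$ of least period $\tau(E)=\ell/\sqrt{2E}$. By homogeneity, the characteristic polynomial $\chi$ of its monodromy is independent of $E$. Let $(0,E_*)$ be the maximal interval on which $\gamma_E$ continues as an analytic family of non-constant orbits with period $\tau(E)$ and polynomial $\chi$. Since $K$ is compact, $E_*$ is finite.

The period $\tau(E)$ remains the least one. Indeed, for $m\ge2$ the set of $E$ for which $\tau(E)/m$ is a period is closed and contains no small $E$. It is also open: the shorter orbit is non-degenerate, and by uniqueness the $m$-fold cover of its continuation is $\gamma_E$.

Take $E_k\uparrow E_*$ and points $x_k\in\gamma_{E_k}$ converging to some $x$, and put $\tau_*=\tau(E_*)$. Then $\varphi^{\tau_*}(x)=x$, and $\dd\varphi^{\tau_*}(x)$ has characteristic polynomial $\chi$. Suppose $x$ were a regular point of $e$. The family through its orbit would contain $\gamma_{E_k}$ for large $k$ and so, by uniqueness, all $\gamma_E$ with $E$ near $E_*$. By the identity theorem it would have period $\tau(E)$ and polynomial $\chi$ beyond $E_*$, contradicting maximality. Hence $x$ is an equilibrium. Let $A$ be the linearisation of the vector field at $x$, so that $\dd\varphi^{\tau_*}(x)=\exp(\tau_*A)$.

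In a chart about $x$, the loops $x_k(t)=\varphi^t(x_k)$ converge uniformly to $x$. Their velocities have mean zero and solve linear equations whose coefficients tend to $A$. Normalised to have supremum $1$, they subconverge to a non-zero $\tau_*$-periodic solution of $\dot v=Av$ with mean zero. Thus $A$ has eigenvalues $\pm\ii\beta$ with $\beta\tau_*=2\pi m$ for an integer $m\ge1$. These account for the double root $1$ of $\chi$. Consequently $A$ is invertible, and every $\tau_*$-periodic solution of $\dot v=Av$ has period $\tau_*/m$.

Suppose $m\ge2$. The differences $u_k(t)=x_k(t+\tau(E_k)/m)-x_k(t)$ are non-zero, and they also solve linear equations whose coefficients tend to $A$. After normalisation they subconverge to a non-zero $\tau_*$-periodic solution $v$. But
\[
\sum_{j=0}^{m-1}u_k\bigl(t+j\tau(E_k)/m\bigr)=0,
\]
and in the limit this reads $mv(t)=0$. So $m=1$, and
\[
\ell=2\pi\sqrt{2e(x)}/\beta.
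\]

A compact analytic set has finitely many connected components. Applied to the critical set of $e$, this shows that there are finitely many equilibria with invertible linearisation. Hence $\ell$ takes finitely many values. For each value, the non-degenerate orbits are components of the compact analytic set of unit covectors fixed by the geodesic flow at time $\ell$. They are therefore finite in number.
\end{proof}

\begin{Corollary}\label{sharp}
Let $n\ge2$. For each of the following analytic metrics on $Q$, the geodesic flow has a compact real form away from two points, but none away from fewer:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] every metric in a $C^2$-open and dense subset of the analytic metrics;
\item[\rm(ii)] every metric of negative sectional curvature;
\item[\rm(iii)] every metric, if $Q$ is a surface of negative Euler characteristic.
\end{enumerate}
\end{Corollary}
\begin{proof}
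It suffices to find infinitely many hyperbolic closed geodesics. Contreras \cite{Contreras} proved that on any closed manifold of dimension at least two, the smooth metrics whose geodesic flow has a non-trivial hyperbolic basic set are $C^2$-open and dense. Since analytic metrics are dense, this gives (i). In case (ii) the flow is Anosov. In case (iii) it has positive topological entropy \cite{Dinaburg}, and hence infinitely many hyperbolic closed orbits by Katok's theorem \cite{Katok}.
\end{proof}

\begin{Example}[the circle]
Let $Q=S^1$ and choose $E<\min V$. With $h_0$ as in \eqref{h0}, the set $\{h_0\ge E\}\subset T^*S^1$ is an annulus bounded by two regular orbits, which $\nu$ interchanges. Near one of them take analytic action-angle coordinates $(I,\vartheta)$, with $I\ge0$ vanishing on the boundary. The chart $\sqrt{2I}e^{\ii\vartheta}$ collapses this boundary circle to a point, as in a symplectic cut \cite{Lerman}. The symplectic form extends analytically over that point, and so does $h_0$, which is an analytic function of $I$. Treat the other circle by symmetry, complexify the resulting sphere, and glue it to the model by Lemma~\ref{glue}. This gives a compact real form with $K=S^2$ and $Z=\varnothing$.

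In particular this applies to the simple pendulum. The Hamiltonian $-\cos^2\psi+\cos\varphi$ obtained for it in \cite[Example~5.11]{AF} has no limit at the two poles, so there the two singular points come from the choice of framing.
\end{Example}

Combining this example with Corollary~\ref{sharp}, we see that all analytic mechanical systems on $Q$ have compact real forms with $Z=\varnothing$ if and only if $\dim Q=1$.

\section{Concluding comments and scope for further work}

Theorem~\ref{main} is optimal as a statement about all systems, but we have not classified the individual systems for which $Z$ can be empty. Theorem~\ref{obstruction} gives a necessary condition for geodesic flows only. It would be interesting to have an obstruction which allows a potential, or a topological obstruction in higher dimensions to match Corollary~\ref{sharp}(iii).

The flow on $K\setminus Z$ is in general incomplete, because an orbit which runs into a collapsed wall reaches $Z$ in finite time. The choice of walls also ignores any symmetries and first integrals of the system. One may ask how small $Z$ can be made if the flow is required to be complete, or if the integrals are required to extend along with the Hamiltonian.

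Finally, the complex phase space of Proposition~\ref{exist} is Stein, while that of Example~\ref{flag} is an affine variety. We do not know which closed manifolds have an affine compact pair.

\end{document}
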